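# Geometric Thickness Is Fixed-Parameter Tractable by Treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric thickness of a graph is the least number of crossing-free layers in a straight-line drawing of it. Depian, Fink, Firbas, Ganian and Nöllenburg showed that computing it is fixed-parameter tractable in the vertex cover number, and asked whether an XP algorithm exists for the more general parameter treedepth. We give a single algorithm that runs in time $f(\mathrm{td})\cdot|V(G)|$ for a computable function $f$. It applies to every problem that asks for real coordinates on vertices and edges subject to universally quantified semialgebraic constraints. The main ingredient is a procedure that decides whether a tree-indexed system of semialgebraic constraints has arbitrarily large solutions. For trees of height one, this procedure decides Erdős–Szekeres-type statements in every dimension, answering a question of Bukh and Matoušek.

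## 1 Introduction

A graph has *geometric thickness* at most $\ell$ if it has a straight-line drawing whose edges can be colored with $\ell$ colors so that no two edges of one color cross [6]. The straight-line requirement makes this number hard to compute. Recognizing geometric thickness two is NP-hard [9], and on multigraphs the problem is $\exists\mathbb R$-complete [11]. Membership in NP is not known for simple graphs.

The parameterized study of the problem was begun by Depian, Fink, Firbas, Ganian and Nöllenburg [4]. They proved fixed-parameter tractability for the vertex cover number and for the feedback edge number. Their main open questions ask for running time $|V(G)|^{f(\mathrm{tw})}$ or $|V(G)|^{f(\mathrm{td})}$ with $f$ computable, where tw is the treewidth and td the treedepth.

Graphs of bounded treedepth are well-quasi-ordered by induced subgraphs [7]. Hence each treedepth bound has *some* linear-time algorithm, but this argument neither finds that algorithm nor gives a computable bound on its running time. Depian, Ganian, Greilhuber, Gründel and Wietheger [5] recently closed this gap for all problems in Strict NP, including stack number and queue number. Their witnesses are finite relations, so their theorem does not address realizability by straight segments. On the geometric side, Firbas [10] gave a treedepth algorithm for geometric 1-planarity and left geometric $k$-planarity open. Our aim is to close the gap for witnesses made of real numbers.

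### 1.1 Contributions

Our first result answers the treedepth question of [4], with a linear bound in place of the requested XP bound.

**Theorem 1.** *Geometric Thickness is fixed-parameter tractable when parameterized by treedepth. It can be solved in time $f(\mathrm{td}(G))\cdot|V(G)|$ for a computable function $f$.*

A graph with a vertex cover of size $k$ has treedepth at most $k+1$, so Theorem 1 implies Theorem 1 of [4]. It also covers vertex integrity, and graphs on which both parameters of [4] are unbounded.

The proof in [4] clones a single vertex inside a given drawing. Cloning a whole subgraph is obstructed by unrelated edges passing through it. We therefore construct a new drawing, in which all repeated parts are redrawn at once. This uses nothing specific to crossings, and it works for every *specification*: a list of semialgebraic conditions on the coordinates of boundedly many vertices and edges (Definition 1).

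**Theorem 2.** *Given a specification $\Psi$ and a graph $G$, one can decide whether $G$ has a $\Psi$-realization in time $f(|\Psi|,\mathrm{td}(G))\cdot|V(G)|$ for a computable function $f$.*

In particular, geometric $k$-planarity is fixed-parameter tractable in $\mathrm{td}+k$ (Corollary 1).

As in [5], we prune repeated subtrees of an elimination forest and search for a finite certificate that they can be repeated arbitrarily often. The new difficulty is to show that such certificates exist over the reals. We isolate it as a question about *systems* of constraints on the leaves of a tree (Definition 2).

**Theorem 3.** *It is decidable whether a system has solutions of every finite size.*

Bukh and Matoušek [3] asked whether Erdős–Szekeres-type statements about semialgebraic predicates in $\mathbb R^d$ are decidable. They proved this for $d=1$, and treated algebraic predicates and a multipartite variant for all $d$. Theorem 3 answers their question for all $d$ (Corollary 2).

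Our certificates extend the parametrization by fast-growing sequences in [3], which builds on work of Rosenthal [15]. Lemma 5 is Rosenthal's dichotomy. Lemma 6(c) is a version of a theorem of Pór [14] and uses his choice of basis. Lemma 4 is a standard fact about tree indiscernibles [12]. We prove all three in the form we need. The new steps are Lemmas 7–9, which parametrize a whole tree of tuples while preserving their nonlinear relations.

### 1.2 Preliminaries

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant. Its *depth* is the largest number of vertices on a root-to-leaf path, and $\mathrm{td}(G)$ is the least possible depth. We have $|E(G)|\le \mathrm{td}(G)\,|V(G)|$, and every depth-first search forest is an elimination forest of depth less than $2^{\mathrm{td}(G)}$ [13].

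> **Geometric Thickness (GT)**
> **Input:** A graph $G$ and an integer $\ell$.
> **Question:** Is the geometric thickness of $G$ at most $\ell$?

As usual, the vertices may be assumed to be in general position [4, Observation 1].

A *predicate* is a Boolean combination of polynomial equations and inequalities with rational coefficients. We use the compactness theorem of first-order logic and two classical facts [1,2].

* **(R1)** For every first-order formula about ordered fields, one can compute a predicate equivalent to it in all real closed fields. Thus sentences are decidable and have the same truth value in all real closed fields. Moreover, a formula keeps its truth value in any real closed subfield containing its arguments.
* **(R2)** Every ordered field has a real closure, and isomorphisms of ordered fields extend uniquely to the real closures. For a subfield $F$ of a real closed field $L$, the elements of $L$ algebraic over $F$ form a real closure $\overline F$.

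**Definition 1.** A *specification* $\Psi$ consists of integers $k\ge1$, $r\ge2$ and a predicate $\psi_\pi$ for each pattern $\pi$ of equalities and adjacencies among $r$ vertices. A *$\Psi$-realization* of $G$ assigns a vector in $\mathbb R^k$ to each vertex and each edge, subject to the following condition. For every $(v_1,\dots,v_r)\in V(G)^r$, with pattern $\pi$, the vectors of these vertices and of the edges among them satisfy $\psi_\pi$.

Realizability is closed under induced subgraphs, and it is decidable by (R1).

Let $I$ be a linearly ordered set and $h\ge1$. The words in $I^{\le h}$ are *nodes*, those in $I^h$ are *leaves*, and the empty word is the *root*. We write $u|j$ for the prefix of $u$ of length $j$. The *shape* of a tuple of nodes records their lengths and, for each pair, their lexicographic order and the length of their longest common prefix. Any $r$ nodes have the same shape as some $r$ nodes over $[r]$.

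**Definition 2.** A *system* $\Phi$ consists of integers $h,d,r\ge1$ and, for each shape $S$ of $r$ leaves, a predicate $\varphi_S$ in $r$ blocks of $d$ variables. A *solution over $I$* in a real closed field $L$ is a family $(a_\sigma)_{\sigma\in I^h}$ in $L^d$ such that $\varphi_S(a_{\sigma_1},\dots,a_{\sigma_r})$ holds whenever $(\sigma_1,\dots,\sigma_r)$ has shape $S$. The system is *unbounded* if it has a real solution over $[n]$ for every $n$.

Theorem 3 asserts that unboundedness is decidable.

## 2 Parameterizing by Treedepth

In this section we derive Theorems 1 and 2 from Theorem 3. We keep at most $p$ copies of every repeated subtree of an elimination forest. Well-quasi-ordering shows that some $p$ preserves the answer, and Theorem 3 lets us recognize such a $p$.

**Pruning and Expanding.** Take an elimination forest of depth at most $D$ and add a dummy root. Label every vertex with the set of depths of its adjacent ancestors. The resulting labeled tree $T$ determines the graph, which we call $G(T)$.

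For $p\ge1$, process $T$ bottom-up. At each node, keep at most $p$ members of each isomorphism class of already pruned child subtrees. Call the result $T^p$. It is *$p$-reduced*, meaning that no node has more than $p$ isomorphic child subtrees. Given $D$ and $p$, one can list the finitely many $p$-reduced trees of depth at most $D$.

In a $p$-reduced tree $R$, a class of exactly $p$ isomorphic sibling subtrees is *full*. Define $R[n]$ recursively: replace each child subtree $R'$ of the root by $R'[n]$, and change the multiplicity of each full class from $p$ to $n$.

**Observation 1.** *Let $R$ be $p$-reduced.*

1. *If $T^p=R$, then $G(R)$ is an induced subgraph of $G(T)$, and $G(T)$ is isomorphic to an induced subgraph of $G(R[n])$ for large $n$.*
2. *Every induced subgraph of $G(R[n])$ on at most $p$ vertices is isomorphic to an induced subgraph of $G(R)$.*

Both parts follow by induction on the depth. For the second, note that $p$ vertices meet at most $p$ of any $n$ sibling copies.

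**Lemma 1.** *Given $\Psi$, $p$ and a $p$-reduced tree $R$, one can construct a system that is unbounded if and only if $G(R[n])$ is $\Psi$-realizable for all $n$.*

*Proof.* Obtain $R^\circ$ from $R$ by keeping one member of each full class and marking its root. For a vertex $x$ of $R^\circ$, let $j(x)$ count the marked vertices on the path from the root to $x$, inclusive. The vertices of $G(R[n])$ are the pairs $(x,u)$ with $u\in[n]^{j(x)}$. Up to symmetry, $(x,u)$ and $(y,w)$ are adjacent exactly when $x$ is an ancestor of $y$, $xy$ is an edge of $G(R^\circ)$, and $u$ is a prefix of $w$.

Let $h\ge1$ bound the depth of $R$. For each $x$, the vector $a_\sigma$ has a slot for the vertex $(x,\sigma|j(x))$ and slots for the edges from this vertex to its ancestors. For any $x_1,\dots,x_r$, the shape $S$ of $(\sigma_1,\dots,\sigma_r)$ determines the pattern $\pi$ of the vertices $(x_i,\sigma_i|j(x_i))$.

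Let $\varphi_S$ state that slots representing the same vertex or edge agree, and that $\psi_\pi$ holds for every choice of $x_1,\dots,x_r$. Solutions over $[n]$ then correspond to realizations of $G(R[n])$. ∎

**Computing the Threshold.** It remains to find a value of $p$ for which pruning is correct.

**Lemma 2.** *Given $\Psi$ and $D$, one can compute $p$ such that, for every labeled tree $T$ of depth at most $D$, the graph $G(T)$ is $\Psi$-realizable if and only if $G(T^p)$ is.*

*Proof.* Call $p$ *safe* if, for every $p$-reduced $R$ of depth at most $D$ with $G(R)$ realizable, all graphs $G(R[n])$ are realizable. By Observation 1(1), a safe $p$ has the required property. Safety is decidable by (R1), Lemma 1 and Theorem 3. We test $p=1,2,\dots$ in turn, so it suffices to show that a safe value exists.

By Ding's theorem [7,13], graphs of treedepth at most $D$ are well-quasi-ordered by induced subgraphs. Hence only finitely many of them are minimal non-realizable graphs. Let $p\ge1$ bound their numbers of vertices. If $G(R[n])$ is not realizable, it contains one of them as an induced subgraph. By Observation 1(2), so does $G(R)$. Thus $p$ is safe. ∎

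*Proof of Theorem 2.* Compute a depth-first search forest, of depth $D<2^{\mathrm{td}(G)}$, and its labeled tree $T$. Compute $p$ by Lemma 2. Pruned subtrees have size bounded in terms of $D$ and $p$, so $T^p$ can be computed in time linear in $|V(G)|$, with a factor depending on $D$ and $p$. Finally, decide the realizability of $G(T^p)$ by (R1). All factors other than $|V(G)|$ are bounded by a computable function of $|\Psi|$ and $\mathrm{td}(G)$. ∎

*Proof of Theorem 1.* Let $D$ be as above. Graphs of treewidth $t$ have geometric thickness at most $\lceil t/2\rceil$ [8], and $G$ has treewidth less than $D$. So we accept if $\ell\ge D$.

Otherwise apply Theorem 2 with $k=2$ and $r=4$. The vector of a vertex is its position, and the first coordinate of an edge is its color. We require that colors lie in $[\ell]$, that positions are distinct with no three collinear, and that vertex-disjoint edges of equal color do not intersect. The size of this specification is bounded in terms of $D$. ∎

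**Corollary 1.** *Deciding whether a graph has a straight-line drawing with at most $k$ crossings per edge is fixed-parameter tractable in $\mathrm{td}+k$.*

*Proof.* A degeneracy of the drawing, or an edge crossed by $k+1$ others, involves at most $2k+4$ vertices and is described by a predicate. Apply Theorem 2. ∎

## 3 Deciding Whether a System Is Unbounded

In this section we prove Theorem 3. If a system is not unbounded, we discover this by testing $n=1,2,\dots$ with (R1). We therefore need a finite certificate for unboundedness.

An infinite real solution need not exist. For example, following [3], consider the constraints $0<a_i$ and $a_i+1\le a_j\le2a_i$ for $i<j$. They have solutions of every finite length but no infinite real solution. They are nevertheless solved uniformly by $a_i=c+t_i$ with $1\ll t_1\ll\dots\ll t_n\ll c$.

We show that every unbounded system has a solution of this kind. Each node receives finitely many numbers of very different magnitudes, and $a_\sigma$ is a fixed function of the numbers on the path to $\sigma$. To find this solution, we start from a highly symmetric one in a non-Archimedean field. We then show that the relevant signs survive any replacement that behaves well along each single path.

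### 3.1 The Certificates

Fix a system $\Phi$ and put $\mu=\max(r,3)$. Given integers $s_0,\dots,s_h\ge0$, introduce an indeterminate $t_{u,p}$, called a *marker*, for each node $u$ and each $p\in[s_{|u|}]$. For a leaf $\sigma$, let $t_\sigma$ list the markers of its prefixes, ordered by length and then by $p$.

A linear order on the markers makes their rational function field an ordered field. Compare monomials lexicographically, starting with the exponent of the largest marker, and give each polynomial the sign of its leading coefficient. We call this the *marker field*.

**Definition 3.** A *scheme* consists of

* integers $s_0,\dots,s_h\ge0$;
* a first-order formula defining a function $\xi\colon\mathbb R^{s_0+\dots+s_h}\to\mathbb R^d$;
* a linear order on the markers over $[\mu]$ in which the comparison of $t_{u,p}$ with $t_{w,q}$ depends only on $p$, $q$ and the shape of $(u,w)$.

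It is *valid* if $(\xi(t_\sigma))_\sigma$ is a solution over $[\mu]$ in the real closure of the marker field.

Schemes can be enumerated. Validity is decidable: eliminate quantifiers by (R1) and inspect leading coefficients.

**Lemma 3.** *A system with a valid scheme is unbounded.*

*Proof.* Compare the markers over $[n]$ according to shapes, as the scheme prescribes. Any three nodes have the shape of three nodes over $[\mu]$, so this is a linear order.

Any $r$ leaves over $[n]$ have the shape of $r$ leaves over $[\mu]$. Matching their prefixes gives an order-preserving bijection between the markers involved, and hence an isomorphism of the ordered fields they generate. By (R1) and (R2), the values of $\xi$ on the two tuples of leaves satisfy the same predicates. Thus $(\xi(t_\sigma))_\sigma$ is a solution over $[n]$ in a real closed field. By (R1), a real solution exists. ∎

The next three subsections prove the converse. Throughout them, $\Phi$ is unbounded.

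### 3.2 The Structure of a Homogeneous Solution

**Lemma 4.** *There is a solution $(a_\sigma)$ over $\mathbb Q$ in a real closed field $L$ that is* homogeneous*: for each rational polynomial $P$, the sign of $P(a_{\sigma_1},\dots,a_{\sigma_k})$ depends only on the shape of $(\sigma_1,\dots,\sigma_k)$.*

*Proof.* By compactness, there is a solution $(b_\sigma)$ over $\mathbb N$ in some real closed field. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$.

Given $\sigma_1,\dots,\sigma_k\in\mathbb Q^h$, list their distinct nonempty prefixes $w_1,\dots,w_N$ lexicographically. For $i_1,\dots,i_N\in\mathbb N$, rename the last letter of each $w_j$ to $i_j$. This gives leaves $\sigma'_1,\dots,\sigma'_k$ over $\mathbb N$, which have the original shape whenever $i_1<\dots<i_N$. Prescribe for $P(a_{\sigma_1},\dots,a_{\sigma_k})$ the sign
$$\lim_{i_1\to\mathcal U}\cdots\lim_{i_N\to\mathcal U}\operatorname{sgn}P(b_{\sigma'_1},\dots,b_{\sigma'_k}).$$

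Adding unused leaves only inserts limits over unused variables. So this sign is well defined, and it depends only on $P$ and the shape. Any finitely many prescribed signs are attained simultaneously for some $i_1<\dots<i_N$. By compactness, all are attained in some real closed field. The resulting family is a solution because $(b_\sigma)$ is. ∎

Fix this solution and the field $L$.

**Degrees and Scales.** In an ordered abelian group, define the *Archimedean classes* by setting $\operatorname{cl}(z)\le\operatorname{cl}(z')$ if $|z|\le n|z'|$ for some integer $n\ge1$. The classes of the nonzero elements of $L$ form an ordered abelian group $\Gamma$ under multiplication of representatives. We write $\Gamma$ additively and call the class of $x\ne0$ its *degree*, so that $\deg(xy)=\deg x+\deg y$.

The *scale* of $x$ is the Archimedean class of $\deg x$ in $\Gamma$. It is *trivial* if $\deg x=0$. For example, if $t$ exceeds all integers, then $t$ and $t^{-2}$ have different degrees but the same scale. The degrees and scales *of a subfield* are those of its nonzero elements.

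Write $x\approx y$ if $x=y=0$, or if $x$ and $y$ are nonzero, have the same sign and scale, and have degrees of the same sign. The next observation is immediate from the definitions.

**Observation 2.**

1. *If one nonzero term of a finite sum has larger degree than all other nonzero terms, the sum equals that term times a positive element of degree $0$.*
2. *If one factor of a nonzero finite product has larger scale than all others, the product has the scale of that factor, and their degrees have the same sign.*
3. *If $x\approx x'$ and $y\approx y'$, where $x,y$ are nonzero and have different scales, then $xy\approx x'y'$.*

Comparisons of degrees and scales are determined by signs of polynomials. They are therefore preserved by isomorphisms of ordered fields and by shape-preserving substitutions of leaves.

**Lemma 5.** *Let $(z_j)$ be a nonconstant sequence in an ordered abelian group, indexed by an interval of $\mathbb Q$. Suppose each inequality between integer linear combinations of $z_{j_1},\dots,z_{j_k}$ has the same truth value for all $j_1<\dots<j_k$. Then $\operatorname{cl}(z_k-z_j)<\operatorname{cl}(z_l-z_k)$ for all $j<k<l$, or the reverse strict inequality holds for all $j<k<l$.*

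*Proof.* The sequence is strictly monotone, say increasing, and the two classes compare in the same way for all triples. Suppose they are equal. Then one integer $n$ satisfies $z_k-z_j\le n(z_l-z_k)$ and $z_l-z_k\le n(z_k-z_j)$ for all triples.

Take $j<k_0<\dots<k_N$ with $N=n^2+1$. The first inequality gives $n(z_{k_{i+1}}-z_{k_i})\ge z_{k_0}-z_j$ for each $i$. Summing, and then using the second inequality, we get
$$N(z_{k_0}-z_j)\le n(z_{k_N}-z_{k_0})\le n^2(z_{k_0}-z_j),$$
a contradiction. ∎

**A Field for Each Node.** Call a rational *visible* if it lies in $J=[0,1]\cap\mathbb Q$, and *hidden* otherwise. A node is visible if all its letters are. The leaves with hidden letters will serve as a supply of constants.

For a visible node $u$, let $F_u\subseteq L$ be the field generated by the coordinates of all $a_\sigma$ such that the longest visible prefix of $\sigma$ is a prefix of $u$. These fields increase along paths from the root, and $a_\sigma\in F_\sigma^d$ for visible $\sigma$. A scale is *new at $w$* if it is a scale of $F_w$ but not of the field of the parent of $w$. For the root, we take this parent field to be $\mathbb Q$. New scales are thus nontrivial.

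Let $w=ui$ be visible. Write finitely many elements $x\in F_w$ as rational functions of the generators. Only finitely many hidden children of $u$ are prefixes of the leaves used. Choose an open interval $J'\supset J$ of rationals avoiding the last letters of these children. For $j\in J'$, let $x^{(j)}$ result from replacing each leaf $ui\rho$ by $uj\rho$. By homogeneity, $x^{(j)}$ is defined and has the following properties.

* **(S1)** We have $x^{(i)}=x$, and $x^{(j)}\in F_u$ for hidden $j\in J'$.
* **(S2)** A rational polynomial in these shifted elements, taken at indices $j_1<\dots<j_k$ in $J'$, has a sign independent of the choice of indices.
* **(S3)** For indices in $J$, the same holds for polynomials with coefficients in $F_u$.

**Lemma 6.** *Let $w=ui$ be visible.*

* *(a) Let $E$ be generated by fields $F_v$ such that $w$ is not a prefix of any $v$. Then no scale new at $w$ is a scale of $E$.*
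* *(b) If the degree of a nonzero $x\in F_w$ is not a degree of $F_u$, then $x=cg$ with $c\in F_u$ and with $g\in F_w$ having a scale new at $w$.*
* *(c) Every nonzero finite-dimensional $F_u$-subspace $U$ of $F_w$ has a basis $e_1,\dots,e_m$ such that $\deg(e_q/e_p)$ is not a degree of $F_u$ for $p\ne q$.*

*Proof.* (a) Suppose $x\in F_w$ and $z\in E$ have the same scale. The element $z$ is a rational function of finitely many leaves, none with prefix $w$. For $j$ close enough to $i$, replacing $i$ by $j$ in $x$ therefore preserves the joint shape of the leaves in $x$ and $z$. So $x^{(j)}$ also has the scale of $z$. By (S2), the scale of $x^{(j)}$ is constant on $J'$. By (S1), it is a scale of $F_u$, and hence not new.

(b) The sequence $\gamma_j=\deg x^{(j)}$ is nonconstant by (S1), and Lemma 5 applies by (S2). In the first case of that lemma, choose $j_0<0$ in $J'$. In the second, choose $j_0>1$. Then $\operatorname{cl}(\gamma_k-\gamma_{j_0})$ is strictly monotone in $k\in J$.

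Put $c=x^{(j_0)}\in F_u$ and $g=x/c$. If $g$ had the scale of some $z\in F_u$, then by (S3) so would $x^{(k)}/c$ for all $k\in J$. This contradicts strict monotonicity.

(c) Take any basis $x_1,\dots,x_m$ of $U$ and put $X_j=(x_1^{(j)},\dots,x_m^{(j)})$. We first show that any $m$ of these vectors, with distinct indices, are linearly independent over $L$. Otherwise, by (S2), all $X_j$ lie in the span of fewer than $m$ vectors with hidden indices. These vectors lie in $F_u^m$, so a nonzero linear form over $F_u$ vanishes on them. It then vanishes on $X_i=(x_1,\dots,x_m)$, a contradiction.

Choose $\alpha_1<\dots<\alpha_{m-1}<0$ and $1<\beta_2<\dots<\beta_m$ in $J'$. For $k\in J$, set
$$e_p^{(k)}=\det(X_{\alpha_1},\dots,X_{\alpha_{p-1}},X_k,X_{\beta_{p+1}},\dots,X_{\beta_m}).$$
Expansion along $X_i$ shows that $e_p=e_p^{(i)}$ is a nonzero element of $U$.

Fix $p<m$ and abbreviate $\alpha=\alpha_p$, $\beta=\beta_{p+1}$. For increasing indices in $[\alpha,\beta]$, define the nonzero elements
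$$\langle j,k\rangle=\det(X_{\alpha_1},\dots,X_{\alpha_{p-1}},X_j,X_k,X_{\beta_{p+2}},\dots,X_{\beta_m}),$$
$$\kappa(j_1,j_2,j_3,j_4)=\frac{\langle j_1,j_3\rangle\langle j_2,j_4\rangle}{\langle j_1,j_2\rangle\langle j_3,j_4\rangle}.$$
For $k\in J$, let $z_k=e_{p+1}^{(k)}/e_p^{(k)}=\langle\alpha,k\rangle/\langle k,\beta\rangle$. For $k<l$ in $J$, the three-term Grassmann–Plücker identity gives
$$z_l-z_k=\frac{\langle\alpha,\beta\rangle\langle k,l\rangle}{\langle k,\beta\rangle\langle l,\beta\rangle}\ne0.$$
Take $k_1<k_2<k_3<k_4$ in $J$ and put $\delta_\nu=z_{k_{\nu+1}}-z_{k_\nu}$. The last formula yields
$$\kappa(k_1,k_2,k_3,k_4)=\frac{(\delta_1+\delta_2)(\delta_2+\delta_3)}{\delta_1\delta_3}.$$

By Lemma 5, the degrees of $\delta_1,\delta_2,\delta_3$ strictly increase or strictly decrease. This value of $\kappa$ therefore has the degree of $\delta_2/\delta_1$ or of $\delta_2/\delta_3$, respectively, which is positive. By (S2), $z_l/z_k=\kappa(\alpha,k,l,\beta)$ also has positive degree for all $k<l$ in $J$.

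Multiplying consecutive ratios shows that $\deg(e_q^{(k)}/e_p^{(k)})$ strictly increases with $k\in J$ whenever $p<q$. By (S3), $\deg(e_q/e_p)$ is not a degree of $F_u$. Finally, Observation 2(1) shows that $e_1,\dots,e_m$ are linearly independent over $F_u$. ∎

### 3.3 Replacing the Solution Path by Path

Let $W$ be a finite nonempty set of visible nodes that is closed under prefixes. Given finite sets $B_u\subseteq F_u$ for $u\in W$, let $A_u$ be the $\mathbb Q$-algebra generated by the sets $B_v$ with $v$ a prefix of $u$.

**Definition 4.** A *specialization* for $(B_u)_{u\in W}$ is a family of ring homomorphisms $\lambda_u\colon A_u\to L$ such that $\lambda_w$ extends $\lambda_u$ whenever $u$ is a prefix of $w$, and $\lambda_u(b)\approx b$ for all $b\in B_u$.

This definition imposes no condition between different paths. The next lemma shows that none is needed.

An *expression over $W$* is a rational polynomial $P$ whose variables are pairs $(u,x)$ with $u\in W$ and $x\in F_u$. Substituting $x$ for $(u,x)$ gives its value $P^0$. Substituting $\lambda_u(x)$ gives $P^\lambda$; whenever we do this, we include $x$ in $B_u$.

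**Lemma 7.** *Let $P,Q$ be expressions over $W$ with $Q^0\ne0$. There are finite sets $B_u\subseteq F_u$ such that every specialization for them satisfies $Q^\lambda\ne0$ and $P^\lambda/Q^\lambda\approx P^0/Q^0$.*

*Proof.* The conclusion survives enlarging the sets $B_u$, so finitely many pairs $P,Q$ can be handled together. We induct on $|W|$. If $W$ contains only the root, add $Q^0$ and $P^0/Q^0$ to its set. The claim then follows because $\lambda$ is a homomorphism.

Otherwise, choose $w\in W$ with no child in $W$, and let $u$ be its parent. Put $W'=W\setminus\{w\}$, and let $E$ be generated by the fields $F_v$ with $v\in W'$.

View $P$ and $Q$ as polynomials in the variables at $w$, with expressions over $W'$ as coefficients. Let $U$ be the $F_u$-span of $1$ and the values of the monomials that occur. Choose a basis $e_1,\dots,e_m$ of $U$ by Lemma 6(c). By Lemma 6(b), for $p\ne q$ we can write
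$$e_p=c_{pq}\,g_{pq}\,e_q,$$
where $c_{pq}\in F_u$ and the scale of $g_{pq}$ is new at $w$. By Lemma 6(a), this is not a scale of $E$. Set $c_{pp}=g_{pp}=1$.

Add all $e_p$ and $g_{pq}$ to $B_w$. Add to $B_u$ all $c_{pq}$ and the coordinates of the monomial values in this basis. Since $\lambda_w$ is a homomorphism extending $\lambda_u$, it preserves the displayed identities and the basis expansions. We thus obtain expressions $P_p$ over $W'$, independent of $\lambda$, with
$$P^0=\sum_pP_p^0\,e_p,\qquad P^\lambda=\sum_pP_p^\lambda\,\lambda_w(e_p).$$
We obtain expressions $Q_p$ for $Q$ in the same way.

By induction, we can enlarge the sets on $W'$ so that the following holds for all $X,Y\in\{P_1,\dots,P_m,Q_1,\dots,Q_m\}$ and all $p,q$. First, $X^\lambda\approx X^0$. Second, if $Y^0\ne0$, then $X^\lambda\lambda_u(c_{pq})/Y^\lambda\approx X^0c_{pq}/Y^0$.

In particular, the same terms vanish before and after specializing. The quotient of two nonzero terms is
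$$\frac{X^0e_p}{Y^0e_q}=\frac{X^0c_{pq}}{Y^0}\cdot g_{pq}.$$
The first factor lies in $E$. The second is $1$ if $p=q$, and otherwise has a scale not occurring in $E$. By Observation 2(2,3), the quotient is $\approx$-equivalent to its specialized version, and it has nonzero degree if $p\ne q$.

Consequently, each of the sums for $P$ and $Q$ either has only zero terms or has a unique term of largest degree. That term has the same index before and after specializing. As $Q^0\neq0$, we get $Q^\lambda\ne0$. If all terms of $P$ vanish, then $P^0=P^\lambda=0$. Otherwise, by Observation 2(1), $P^0/Q^0$ and $P^\lambda/Q^\lambda$ are each $\approx$-equivalent to the respective quotient of leading terms. These two quotients are equivalent, as shown above. ∎

We next construct a specialization along one path that uses only elements of distinct scales. Let $o_j$ be the visible node consisting of $j$ zeros. Abbreviate $F_j=F_{o_j}$ and $F_{-1}=\mathbb Q$. Call an element *large* if it is positive and has positive degree.

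**Lemma 8.** *Let $0\le j\le h$, and let $B_i\subseteq F_i$ be finite for $0\le i\le j$. There are finite sets $M_i\subseteq F_i$ and a ring homomorphism $\lambda\colon\mathbb Q[B_0\cup\dots\cup B_j]\to L$ such that*

1. *the elements of $M_i$ are large and have pairwise distinct scales, all new at $o_i$;*
2. *for $b\in B_i$, we have $\lambda(b)\approx b$, and $\lambda(b)$ is algebraic over $\mathbb Q(M_0\cup\dots\cup M_i)$.*

*Proof.* We induct on $j$. For each nontrivial scale occurring in $B_j$, choose one large representative. Choose it in $F_{j-1}$ if possible, and in $F_j$ otherwise. The representatives of the second kind form $M_j$; list them as a tuple $t$. Let $x$ list $B_0\cup\dots\cup B_{j-1}$ and the representatives of the first kind. Let $y$ list $B_j$.

Form a predicate $\theta(X,T,Y)$, true at $(x,t,y)$, as the conjunction of the following conditions, written in the corresponding variables.

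* Finitely many equations generating the ideal of polynomial relations of $(x,y)$ over $\mathbb Q$. These exist by Hilbert's basis theorem.
* The sign of each $b\in B_j$.
* For each $b\in B_j$ of degree $0$, inequalities $1/N<|b|<N$.
* For each $b\in B_j$ of nonzero degree, inequalities $\tau<|b|^{\varepsilon N}$ and $|b|^\varepsilon<\tau^N$. Here $\tau$ is the representative of its scale and $\varepsilon=\pm1$ is the sign of its degree.

The integer $N$ is chosen large enough that these conditions hold. They ensure that
$$\theta(x',t,y')\ \text{ and }\ x'\approx x\quad\text{imply}\quad y'\approx y,\tag{1}$$
where $\approx$ is read entrywise.

By (R1), the truth of $\exists Y\,\theta(X,T,Y)$ is determined by the signs of finitely many polynomials $\sum_\alpha C_\alpha(X)T^\alpha$. For each of them, put $c_\alpha=C_\alpha(x)\in F_{j-1}$.

If $j>0$, add to $B_{j-1}$ the entries of $x$, all $c_\alpha$, and all quotients $c_\alpha/c_\beta$ with $c_\beta\ne0$. Induction then provides $M_0,\dots,M_{j-1}$ and a homomorphism $\lambda'$. If $j=0$, then $x$ is empty, and we let $\lambda'$ be the identity on $\mathbb Q$. In both cases, $x'=\lambda'(x)$ satisfies
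$$x'\approx x,\qquad C_\alpha(x')\approx c_\alpha,\qquad C_\alpha(x')/C_\beta(x')\approx c_\alpha/c_\beta\quad(c_\beta\ne0).$$

For $\alpha\ne\beta$, the monomial $t^{\alpha-\beta}$ has the scale of a member of $M_j$, which is not a scale of $F_{j-1}$. By Observation 2, the nonzero terms $c_\alpha t^\alpha$ of each polynomial have distinct degrees. Replacing $x$ by $x'$ changes neither the order of these degrees nor the signs of the terms. Each polynomial therefore has the same sign at $(x,t)$ and at $(x',t)$, and $\exists Y\,\theta(x',t,Y)$ holds in $L$.

Both $x'$ and $t$ lie in $\overline{\mathbb Q(M_0\cup\dots\cup M_j)}$. By (R1), this field contains a witness $y'$. The equations in $\theta$ guarantee that $(x,y)\mapsto(x',y')$ defines a ring homomorphism. By (1) and the properties of $\lambda'$, its restriction to the algebra generated by the original sets is the required $\lambda$. ∎

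### 3.4 Deriving the Scheme

**Lemma 9.** *Every unbounded system has a valid scheme.*

*Proof.* We first identify the fields of nodes of equal length. A generator of $F_u$ belongs to a leaf $(u|k)\rho$, where $k\le|u|$ and $\rho$ is empty or starts with a hidden letter. For visible nodes $u,w$, we claim:

> $(\ast)$ The shape of two such leaves $(u|k)\rho$ and $(w|k')\rho'$ is determined by $k,k',\rho,\rho'$ and the shape of $(u,w)$.

Let $c$ be the length of the longest common prefix of $u$ and $w$. If $k,k'>c$, the leaves first differ where $u$ and $w$ do. If $k=k'\le c$, their shape is determined by $\rho$ and $\rho'$. Otherwise, by symmetry, $k<k'$ and $k\le c$. The leaves then first differ in position $k+1$, where a hidden letter of $\rho$ is compared with a visible one. This proves $(\ast)$.

By $(\ast)$ and homogeneity, the substitution $o_k\rho\mapsto(u|k)\rho$ defines an isomorphism of ordered fields $\iota_u\colon F_{|u|}\to F_u$. Extend it to the real closures by (R2). If $u$ is a prefix of $w$, then $\iota_w$ extends $\iota_u$.

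Choose $\mu$ visible rationals, identify them in order with $[\mu]$, and let $W$ consist of all nodes over them. For each $r$-tuple of leaves in $W$, consider the polynomials in its predicate $\varphi_S$. Regard them as expressions, placing the coordinates of $a_\sigma$ at the node $\sigma$. Apply Lemma 7 to all of them, with $Q=1$. This gives sets $B_u$, and we may assume that $B_\sigma$ contains the coordinates of $a_\sigma$ for each leaf $\sigma$.

Now apply Lemma 8 to the sets
$$B_j=\bigcup_{u\in W,\ |u|=j}\iota_u^{-1}(B_u),\qquad 0\le j\le h,$$
obtaining $M_0,\dots,M_h$ and $\lambda$. The map $\lambda$ sends $\mathbb Q[B_0\cup\dots\cup B_j]$ into $\overline{F_j}$. Hence $\lambda_u=\iota_u\circ\lambda\circ\iota_u^{-1}$ is defined on $A_u$. Since $\iota_u$ preserves $\approx$, these maps form a specialization. By Lemma 7, the vectors
$$a'_\sigma=\lambda_\sigma(a_\sigma)=\iota_\sigma(\lambda(a_{o_h}))$$
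give all the chosen polynomials their original signs. They are therefore a solution over $[\mu]$.

Let $t$ list $M_0,\dots,M_h$. Each coordinate of $\lambda(a_{o_h})$ is algebraic over $\mathbb Q(t)$. It is thus, for some $k$, the $k$-th smallest root of a nonzero polynomial $q(t,\cdot)$ with $q\in\mathbb Q[T,Y]$. Define the corresponding coordinate of $\xi(T)$ to be the $k$-th smallest root of $q(T,\cdot)$, or $0$ if there is no such root. Then $\xi$ is first-order definable, and $a'_\sigma=\xi(\iota_\sigma(t))$.

Finally, put $s_j=|M_j|$, and let $t_{u,p}$ be the image under $\iota_u$ of the $p$-th element of $M_{|u|}$. This element is large and has a scale new at $u$. Of two distinct nodes, at least one is not a prefix of the other. By Lemma 6(a) and Lemma 8(1), all the $t_{u,p}$ therefore have distinct scales.

By Observation 2, they are algebraically independent, and the ordered field they generate is the marker field for their order in $L$. By $(\ast)$ and homogeneity, the comparison of $t_{u,p}$ with $t_{w,q}$ depends only on $p$, $q$ and the shape of $(u,w)$. We have thus defined a scheme. It is valid because $\xi(t_\sigma)=a'_\sigma$. ∎

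*Proof of Theorem 3.* Search in parallel for an $n$ with no real solution over $[n]$ and for a valid scheme. Each individual test is decidable. By Lemmas 3 and 9, exactly one of the searches succeeds. ∎

Following [3], a finite set of predicates on points of $\mathbb R^d$ is *Erdős–Szekeres* if, for every $n$, every sufficiently long point sequence has an $n$-term subsequence on which one of the predicates holds for all increasing tuples.

**Corollary 2.** *Given $d$ and a finite set of predicates on points of $\mathbb R^d$, one can decide whether the set is Erdős–Szekeres.*

*Proof.* Adding dummy arguments does not affect the property, so assume that all predicates have arity $r$. Consider the system with $h=1$ requiring that all predicates fail on every increasing $r$-tuple. If it is unbounded, the set is not Erdős–Szekeres.

Conversely, suppose the property fails for some $n$, and take arbitrarily long sequences witnessing this. Color each increasing $r$-tuple by the first predicate it satisfies, or by $0$ if it satisfies none. Ramsey's theorem gives arbitrarily long monochromatic subsequences. Those of length at least $n$ must have color $0$, so the system is unbounded. Now apply Theorem 3. ∎

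## 4 Concluding Remarks

We have shown that geometric thickness can be computed in linear time on graphs of bounded treedepth, by one algorithm with a computable dependence on the parameter. The proof gives no closed-form bound on this dependence, because both the pruning threshold and the schemes are found by searches that are only shown to terminate. For the vertex cover number, the explicit kernel of [4] therefore remains the better quantitative result. Is there an elementary bound for treedepth, or at least for vertex integrity?

The treewidth question of [4] remains open. Theorem 2 does not extend to pathwidth unless $\mathrm P=\mathrm{NP}$, since geometric 1-planarity is NP-complete on graphs of bounded pathwidth [10]. An algorithm for geometric thickness on bounded treewidth would therefore have to use properties specific to crossing-free layers.
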